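\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\wsum}{\sideset{}{'}\sum}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Rational maps with a common iterate]{Critical points and critical values of rational maps with a common iterate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koch, Lindsey and Sharland showed that bicritical rational maps with $f^k=g^k$ have the same critical points and critical values. We determine when this holds without the bicritical hypothesis. In degree $d$, the critical values always agree if and only if $d$ is squarefree, and the critical points always agree if and only if $d=2$ or $d$ is odd and squarefree. In every degree both agree if one of the maps has at most three critical points. We also show that, unless $f$ is a power map, the least $k$ with $f^k=g^k$ is at most twice the number of critical values of $f$, and that this is sharp.
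\end{abstract}

\maketitle

\section{Introduction}

A general rational map of degree $d\ge2$ is determined by its $k$th iterate (\cite{Ye}). For the remaining maps, one can ask which features the iterate determines. Write $\CP_f$ and $\CV_f$ for the sets of critical points and critical values of $f$. Koch, Lindsey and Sharland \cite[Theorem 1.1]{KLS} proved that if $f$ and $g$ are both bicritical and $f^k=g^k$, then $\CP_f=\CP_g$ and $\CV_f=\CV_g$. We find exactly the degrees in which each conclusion holds for all rational maps.

\begin{theorem}\label{t:degree}
Fix $d\ge2$, and consider all pairs of rational maps $f,g$ of degree $d$ such that $f^k=g^k$ for some $k\ge1$.
\begin{enumerate}
\item Every such pair has $\CV_f=\CV_g$ if and only if $d$ is squarefree.
\item Every such pair has $\CP_f=\CP_g$ if and only if $d=2$ or $d$ is odd and squarefree. In these degrees, $g=\mu\circ f=f\circ\nu$ for some M\"obius transformations $\mu,\nu$.
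\end{enumerate}
\end{theorem}

In arbitrary degree, a weaker hypothesis than that of \cite{KLS}, on only one of the maps, is enough.

\begin{theorem}\label{t:three}
Let $f$ be a rational map of degree at least $2$ with $|\CP_f|\le3$, and let $g$ be any rational map with $f^k=g^k$. Then $g=\mu\circ f=f\circ\nu$ for some M\"obius transformations $\mu,\nu$. In particular $\CP_f=\CP_g$ and $\CV_f=\CV_g$.
\end{theorem}

\noindent Both equalities can fail when $|\CP_f|=4$ and $|\CV_f|=3$; see Example~\ref{ex:four}.

The second main result of \cite{KLS} says that for bicritical maps of even degree, other than power maps (conjugates of $z^{\pm d}$), one can take $k=2$. A bound that does not involve the degree holds in general.

\begin{theorem}\label{t:bound}
Let $f$ and $g$ be rational maps of degree at least $2$ with a common iterate, and suppose $f$ is not a power map. Let $a,b$ be the coprime positive integers with $(\deg f)^a=(\deg g)^b$. Then $f^{ak}=g^{bk}$ for some $1\le k\le 2|\CV_f|$. For every value of $|\CV_f|\ge2$ this bound is attained, with $a=b=1$.
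\end{theorem}

For bicritical $f$ we can say precisely what happens, including in odd degree.

\begin{theorem}\label{t:bicritical}
Let $f$ be a bicritical map of degree $d$ which is not a power map, and let $g$ be any rational map sharing an iterate with $f$. Then $g=\mu\circ f^j$ for some $j\ge1$, where either
\begin{enumerate}
\item $\mu$ is the identity or a M\"obius involution commuting with $f$, or
\item $d$ is odd and, after a change of coordinate, $f(z)=\frac{z^d-t}{z^d+t}$ with $t^4=1$, and $\mu(z)\in\{\pm z,\pm1/z\}$.
\end{enumerate}
\end{theorem}

The subject goes back to Ritt \cite{Ritt}. Zieve's bound $k\le2$ for quadratic maps other than power maps is reported in \cite{KLS}, along with work in progress by Luallen and Zieve. Pakovich described the maps sharing an iterate with a map of degree $d\ge4$ having $2d-2$ critical values \cite{PakMax}, and gave bounds in terms of the degree for commuting maps \cite{PakFin}. Call a map \emph{special} if it is a power map, a Latt\`es map, or conjugate to plus or minus a Chebyshev polynomial. DeMarco and Mavraki \cite[Corollary 1.4]{DM} recently showed that the least common iterate of two non-special maps is bounded by an unspecified function of their degrees; see also \cite{PakPer}. Theorem~\ref{t:bound} gives an explicit bound, and in equal degrees it depends only on $|\CV_f|$.

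To prove these theorems we attach to $(f,g)$ a finite group $G$, a variant of the group used by Pakovich \cite{PakComm} to study commuting maps. It acts by M\"obius transformations on a covering of the sphere, and the difficulty is to decide whether the action descends to the sphere itself. This is a question about decompositions of symmetric rational maps, and our main technical result is the following.

\begin{theorem}\label{t:decomp}
Let $h$ be a non-constant rational map with $h\circ\mu=\nu\circ h$, where $\mu$ and $\nu$ are M\"obius transformations of the same finite order $n$. Suppose that $n\ge5$, or that $\deg h$ is odd and squarefree. Then for every decomposition $h=A\circ U$ there is a M\"obius transformation $\lambda$ with $U\circ\mu=\lambda\circ U$.
\end{theorem}

The odd squarefree cases of Theorems~\ref{t:decomp} and~\ref{t:degree}(2) depend on the classification of finite simple groups, through \cite{LiSeress}. The other results do not.

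Section~\ref{s:group} introduces $G$. Section~\ref{s:three} proves Theorems~\ref{t:three} and~\ref{t:bicritical}, and Section~\ref{s:values} treats critical values in squarefree degree. The two cases of Theorem~\ref{t:decomp} occupy Sections~\ref{s:sym} and~\ref{s:odd}. Section~\ref{s:shared} gives the examples and completes the proofs of Theorems~\ref{t:degree} and~\ref{t:bound}.

\section{The transition group of a pair of rational maps}\label{s:group}

Let $f$ and $g$ have a common iterate $R$, and put $d=\deg f\ge2$. All fields contain $\C$, and all field maps fix $\C$. We identify a finite extension of function fields with the corresponding branched covering; its \emph{branch points} lie in the base. A field is \emph{rational} if it has the form $\C(w)$. By L\"uroth's theorem, subfields of rational fields other than $\C$ are rational.

Let $\Omega=\bigcup_{j\ge0}\C(z_j)$, where $z_0$ is transcendental and $R(z_{j+1})=z_j$, and let $K=\C(z_0)$. A non-constant rational map $u$ commuting with $R$ defines an endomorphism $u^*$ of $\Omega$ by $u^*(z_j)=u(z_j)$. The map $R^*$ is onto, and is a power of each of
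\[
\sigma=f^*,\qquad \tau=g^*.
\]
So $\sigma$ and $\tau$ generate a group $\Lambda$ of automorphisms of $\Omega$ in which $R^*$ is central. Each $\rho\in\Lambda$ has the form $u^*(R^*)^{-j}$, where $j\ge1$ and $u$ is a composition of copies of $f$ and $g$. Setting $\deg\rho=\deg u/(\deg R)^j$ defines a homomorphism on $\Lambda$, whose values are rational powers of $d$.

If $\rho K\subseteq K$, then $\rho(z_0)$ is a rational function of $z_0$ of degree $\deg\rho$ which commutes with $R$, and $\rho^{-1}K/K$ is the covering given by this function. In particular, the branch points of $\sigma^{-1}K/K$ form the set $\CV_f$.

\begin{definition}
The \emph{transition group} of $(f,g)$ is $G=\{\rho\in\Lambda:\deg\rho=1\}$.
\end{definition}

For non-special maps the next lemma also follows from \cite{PakComm}.

\begin{lemma}
The group $G$ is finite.
\end{lemma}

\begin{proof}
Since $G\times\langle R^*\rangle$ has finite index in $\Lambda$, the group $G$ is finitely generated.

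If $R$ is special, its flat orbifold structure gives a meromorphic $n$-differential $\omega\ne0$, for some $n\geq 1$, whose pullback under $R$ is a constant multiple of $\omega$. If $u$ commutes with $R$, then $c(u)=u^*\omega/\omega$ is an $R$-invariant rational function, hence constant. This gives a homomorphism $c\colon\Lambda\to\C^*$. The abelianization of $\Lambda$ has rank one and $\deg$ is nontrivial, so $c(G)$ consists of roots of unity.

Choose a repelling periodic point $p$ of $R$, of period $\ell$, avoiding the zeros and poles of $\omega$ if $R$ is special. The maps $f$ and $g$ permute the fixed points of $R^\ell$, so $\Lambda$ acts on this finite set. The stabilizer $G_0$ of $p$ in $G$ has finite index and is finitely generated. Write $\gamma\in G_0$ as $u^*(R^*)^{-j}$ with $\ell\mid j$. Then $u$ fixes $p$ and commutes with $R^\ell$, so it is linear in the Koenigs coordinate at $p$. Hence $\chi(\gamma)=u'(p)/(R^j)'(p)$ embeds $G_0$ in $\C^*$.

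If $R$ is special then $\chi(\gamma)^n=c(\gamma)$. If not, Ritt's theorem \cite{Ritt} says that the commuting maps $u$ and $R^j$ have a common iterate, and they have equal degrees. In both cases $\chi(\gamma)$ is a root of unity, so $G_0$ is finite.
\end{proof}

\begin{proposition}\label{p:hull}
Let $\Gamma\le G$ be normalized by $\sigma$, and let $L=L_\Gamma$ be the compositum of the fields $\gamma K$, $\gamma\in\Gamma$.
\begin{enumerate}
\item $L$ is rational, $\sigma L\subset L$, and $\sigma^jL\subseteq K$ for large $j$.
\item $\Gamma$ preserves each $\sigma^jL$ and acts faithfully on it.
\item If $L\ne K$, then $K\subsetneq L\cap\sigma^{-1}K\subsetneq\sigma^{-1}K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The field $L$ is finitely generated, so lies in some $\sigma^{-j}K$. Also $\sigma^jL$ is the compositum of the fields $\gamma\sigma^jK$. An element $u^*(R^*)^{-i}$ fixing $z_0$ has $u=R^i$, so is trivial; by conjugation, so is an element fixing $\sigma^jK$ pointwise. This proves (1) and (2).

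For (3), take $y\in L\setminus K$ and the largest $i\ge0$ with $\sigma^iy\notin K$. Then $\sigma^iy\in L\cap\sigma^{-1}K$. If $\sigma^{-1}K\subseteq L$, then $\sigma^{-1}L\subseteq L$, so $L=\Omega$, contrary to (1).
\end{proof}

In particular $G$ is a finite group of M\"obius transformations, so it is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

\begin{lemma}\label{l:descend}
Suppose $G$ preserves $K$, and let $\overline G$ be the group of M\"obius transformations $\mu$ with $\mu^*\in G$. Then $f\circ\mu=\varphi(\mu)\circ f$ for an automorphism $\varphi$ of $\overline G$, and $\overline G$ preserves $\CP_f$ and $\CV_f$. If $\deg g=d^j$, then $g=\mu\circ f^j=f^j\circ\nu$ for some $\mu,\nu\in\overline G$.
\end{lemma}

\begin{proof}
Evaluate the relations $G\sigma=\sigma G$ and $\tau\in\sigma^jG=G\sigma^j$ at $z_0$.
\end{proof}

\section{Maps with at most three critical points}\label{s:three}

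A map is \emph{indecomposable} if it is not a composition of two maps of degree at least $2$.

\begin{lemma}\label{l:indec}
If $f$ is indecomposable, and in particular if $d=2$ or $|\CP_f|=3$, then $G$ preserves $K$.
\end{lemma}

\begin{proof}
If $f$ is indecomposable, no field lies strictly between $K$ and $\sigma^{-1}K$, so Proposition~\ref{p:hull}(3) gives $L_G=K$.

Suppose $|\CP_f|=3$. The three local degrees add up to $2d+1$, so any two add up to more than $d$. Thus $f$ is injective on $\CP_f$. If $f=A\circ U$ with both degrees at least $2$, each critical point of $A$ therefore has a single preimage under $U$. This forces $|\CP_A|=2$ and $\CP_U=U^{-1}(\CP_A)$, so $|\CP_f|=2$, a contradiction.
\end{proof}

\begin{lemma}\label{l:bicrit}
If $f$ is bicritical and not a power map, then $G$ preserves $K$ and $\deg g$ is an integer power of $d$.
\end{lemma}

\begin{proof}
The case $d=2$ follows from Lemma~\ref{l:indec}, so let $d\ge3$. Suppose $\rho\in\Lambda$ has $\rho K\subseteq K$ and $\deg\rho>1$, and write $\rho(z_0)=u(z_0)$. We claim that all local degrees of $u$ over $\CV_f$ are divisible by $d$.

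Call a point exceptional if its backward orbit under $R$ is finite. There is at most one such point. If it exists, it lies in $\CV_f$ and is its own unique preimage under $u$. Whenever $R^j(y')=y$, commutativity gives
\begin{equation}\label{e:local}
\deg_u(y)\,\deg_{R^j}(y')=\deg_u(y')\,\deg_{R^j}(u(y')).
\end{equation}
If $y$ is not exceptional, we may choose $y'\notin\CP_u$. The local degrees of $R^j$ are powers of $d$, so $\deg_u(y)$ is one too.

If $y\notin\CV_f$, then $y$ has $d\ge3$ non-critical preimages under $f$, and one of them lies outside $\CV_f$. Repeating this, we may choose $y'$ with $R(y')=y$ and $\deg_R(y')=1$. If moreover $u(y)\in\CV_f$, the right side of \eqref{e:local} is divisible by $d$, so $y\in\CP_u$. Thus all non-critical $u$-preimages of $\CV_f$ lie in $\CV_f$.

For non-exceptional $v\in\CV_f$, let $t(v)\le2$ be the number of non-critical $u$-preimages of $v$. Then $t(v)\equiv\deg u\pmod d$. Since $\deg u$ is not coprime to $d$, we have $t(v)\ne1$. If $t(v)=2$, the other critical value $v'$ is non-exceptional and $t(v')=0$, which gives $d\mid2$. So $t(v)=0$ and $d\mid\deg u$. This proves the claim, also over an exceptional critical value.

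Choose a generator $w$ of $K$ with its zero and pole at the points of $\CV_f$. Then $\sigma^{-1}K=K(w^{1/d})$, and by the claim $w$ is a $d$th power in $\rho^{-1}K$. Hence $\rho\sigma^{-1}K\subseteq K$. By induction on the degree, some $\rho\sigma^{-j}$ has degree one and preserves $K$. Every element of $\Lambda$ maps $K$ into $K$ after multiplication by a power of $R^*$, so the last conclusion holds for all $\rho\in\Lambda$. Apply it to the elements of $G$ and to $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
If $f(z)=z^{\pm d}$, then $g^{-1}(\{0,\infty\})=\{0,\infty\}$, so $g(z)=cz^{\pm d}$ and the result is clear. If $f$ is not a power map, combine Lemmas~\ref{l:indec}, \ref{l:bicrit} and~\ref{l:descend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bicritical}]
By Lemmas~\ref{l:bicrit} and~\ref{l:descend}, $g=\mu\circ f^j$ with $\mu\in\overline G$. Since $|\CP_f\cup\CV_f|\ge3$, the actions on $\CP_f$ and $\CV_f$ embed $\overline G$ in $\Z_2\times\Z_2$. If $|\overline G|\le2$ then $\varphi$ is trivial, which is case (1).

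Otherwise normalize $\CP_f=\{0,\infty\}$. The element of $\overline G$ that fixes these points and exchanges the critical values is $-z$. After scaling, $f(\infty)=1$ and $f(0)=-1$. So $f(z)=(z^d-t)/(z^d+t)$ and $\overline G=\{\pm z,\pm1/z\}$. Since $\varphi$ is injective, $d$ is odd. Finally, $f(1/z)$ must be $-f(z)$ or $-1/f(z)$, which means $t^2=1$ or $t^2=-1$.
\end{proof}

\begin{example}
Let $d$ be odd and $f(z)=(z^d-t)/(z^d+t)$. If $t^2=-1$, then $\varphi$ permutes $-z$, $1/z$, $-1/z$ cyclically, and $f$ and $-f$ first agree at the third iterate. If $t^2=1$, then $\varphi$ exchanges $-z$ and $1/z$, and they first agree at the fourth. The case $d=3$, $t=1$ appears in \cite{KLS}.
\end{example}

\section{Detecting critical values in squarefree degree}\label{s:values}

Suppose that $\deg g=d$. Put $L=L_G$ and $E_j=K\cdot\sigma^jL$. Since $\tau\in G\sigma$, we have $\tau\sigma^jL=\sigma^{j+1}L$. Hence
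\begin{equation}\label{e:chain}
E_0=L,\qquad \sigma E_j,\ \tau E_j\subseteq E_{j+1}\subseteq E_j,\qquad E_j=K\text{ for large }j.
\end{equation}
Computing $[E_j:\sigma K]$ in two ways gives $[E_j:\sigma E_j]=d$, and likewise for $\tau$. In terms of maps, each step replaces a composition $A\circ U$ by $U\circ A$, as in \cite{PakComm}.

\begin{proposition}\label{p:values}
If $d$ is squarefree, then $\sigma^{-1}K$ and $\tau^{-1}K$ have the same Galois closure over $K$. In particular $\CV_f=\CV_g$.
\end{proposition}

\begin{proof}
Work in an algebraic closure of $\Omega$. We show by induction on $j$ that
\begin{equation}\label{e:balanced}
[D\cdot\sigma^{-1}E_j:D]=[D\cdot\tau^{-1}E_j:D]
\end{equation}
for every finite Galois extension $D/E_j$. For $j=0$ this holds because $\sigma^{-1}L=\tau^{-1}L$.

Assume it for $j$. Let $D/E_{j+1}$ be finite Galois, and put $D'=DE_j$ and $m=[E_j:E_{j+1}]$. For $\rho\in\{\sigma,\tau\}$, the steps of the tower
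\[
E_j\subseteq\rho^{-1}E_{j+1}\subseteq\rho^{-1}E_j
\]
have the coprime degrees $d/m$ and $m$. Since $D'/E_j$ is Galois, taking composita with $D'$ replaces each degree by a divisor. Therefore
\[
[D'\cdot\rho^{-1}E_{j+1}:D']=\gcd\bigl(d/m,\,[D'\cdot\rho^{-1}E_j:D']\bigr),
\]
which is independent of $\rho$. Multiplying by $[D':D]$ gives \eqref{e:balanced} for $j+1$.

Now let $E_j=K$, and take for $D$ the Galois closure of either extension. By \eqref{e:balanced} it contains the other. An extension has the same branch points as its Galois closure.
\end{proof}

\section{Decompositions of symmetric coverings}\label{s:sym}

\begin{definition}
A \emph{symmetric covering} $(L/F,\Gamma)$ is a finite extension $L/F$ of rational fields, together with a finite group $\Gamma$ of automorphisms of $L$ that preserves $F$ and acts faithfully on it. An intermediate field $M\ne F$ is \emph{minimal} if no field lies strictly between $F$ and $M$. We write $M^+$ for the compositum of the fields $\gamma M$, $\gamma\in\Gamma$.
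\end{definition}

We want to show that intermediate fields are $\Gamma$-invariant. The following \emph{reduction} will be used several times. If $M$ is not invariant, replace $F$ by $\bigcap_\gamma\gamma M$. The covering remains symmetric, and now no minimal field contained in $M$ is invariant.

\begin{lemma}\label{l:missing}
At most one branch point of $M^+/F$ is not a branch point of $M/F$.
\end{lemma}

\begin{proof}
Let $e=[M:F]$ and $m=[M^+:M]$, and let $v$ be such a point. Some $\gamma M$ has at most $e-1$ points over $v$, so $M^+$ has at most $(e-1)m$. As $M$ has $e$ points over $v$, they contribute at least $m$ to the total ramification $2m-2$ of $M^+/M$.
\end{proof}

\subsection{The coset graph}\label{ss:graph}
Let $M$ be minimal, and let $\mu\in\Gamma$ satisfy $\mu M\ne M$. Put
\[
e=[M:F],\qquad m=[M\cdot\mu M:M]\ge2.
\]
Let $D$ be the Galois closure of $M\cdot\mu M$ over $F$, with group $N$. Let $H_0,H_1\le N$ be the subgroups fixing $M$ and $\mu M$, and put $H=H_0\cap H_1$.

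Let $Y$ be the bipartite graph with vertex classes $X_0=N/H_0$ and $X_1=N/H_1$, and with edge set $N/H$. It is simple and $m$-regular. It is connected because $M\cap\mu M=F$. The group $N$ acts on it faithfully, and transitively on edges. For a set $Z$ of vertices, $\partial Z$ denotes the set of edges with exactly one end in $Z$. For $x\in N$, let $\Fix(x)$ be its set of fixed vertices. Let $\fix_0(x)$, $\fix_1(x)$ and $\fix_E(x)$ count its fixed points on $X_0$, on $X_1$ and on edges.

For each branch point $v$ of $D/F$ choose a generator $x_v$ of an inertia group, and let $r_v$ be its order. The list $(r_v)$ is the \emph{signature}. Put
\[
\kappa=\sum_v\Bigl(1-\frac1{r_v}\Bigr)-2,\qquad
\wsum\psi(x)=\sum_v\frac1{r_v}\sum_{1\ne x\in\langle x_v\rangle}\psi(x),
\]
so that the weights in the primed sum add up to $2+\kappa$.

\begin{lemma}\label{l:RH}
We have
\begin{gather}
\wsum\fix_0(x)=\wsum\fix_1(x)=\kappa e+2,\qquad \wsum\fix_E(x)=\kappa em+2,\label{e:fix}\\
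\wsum|\partial\Fix(x)|=4m-4,\label{e:bdry}\\
\sum_v|\partial\Fix(x_v)|\le8m-8.\label{e:budget}
\end{gather}
\end{lemma}

\begin{proof}
The number of cycles of $x_v$ on a set is the average number of fixed points of the elements of $\langle x_v\rangle$. So \eqref{e:fix} is the Riemann--Hurwitz formula for the rational fields $M$, $\mu M$ and $M\cdot\mu M$. Then \eqref{e:bdry} follows from
\[
|\partial\Fix(x)|=m\fix_0(x)+m\fix_1(x)-2\fix_E(x).
\]
An edge of $\partial\Fix(x_v)$ lies in $\partial\Fix(x)$ for all $x\in\langle x_v\rangle$ outside a proper subgroup. This gives \eqref{e:budget}.
\end{proof}

Lower bounds for boundaries come from the method of atoms, used by Mader \cite{Mader} for the edge-connectivity of transitive graphs.

\begin{lemma}\label{l:iso}
Suppose $m\ge3$, and that $1\ne x\in N$ fixes at least two vertices. Then $|\partial\Fix(x)|\ge2m-2$, with equality only if $x$ fixes exactly two vertices.
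\end{lemma}

\begin{proof}
This is clear if $x$ fixes exactly two vertices. If $x$ moves exactly two vertices, they lie in the same class and the boundary has size $2m$. So suppose $\Fix(x)$ is \emph{admissible}, meaning that it and its complement have at least three elements, and that $|\partial\Fix(x)|\le2m-2$.

Among admissible sets, choose $Z$ with $|\partial Z|$ minimal and then with $|Z|$ minimal. Then $|Z|\le e$, and $Z$ contains both ends of some edge. By connectivity and edge-transitivity, some translate $Z'$ of $Z$ contains exactly one of these ends. So $Z\cap Z'$ and $Z\setminus Z'$ are proper subsets of $Z$. Counting edges gives
\begin{align*}
|\partial(Z\cap Z')|+|\partial(Z\cup Z')|&\le2|\partial Z|,\\
|\partial(Z\setminus Z')|+|\partial(Z'\setminus Z)|&\le2|\partial Z|.
\end{align*}
If $|Z\cap Z'|\ge3$, both sets in the first line are admissible, contradicting the choice of $Z$. The second line excludes $|Z\setminus Z'|\ge3$ in the same way. Hence $|Z|\le4$.

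Three vertices have at least $3m-4>2m-2$ boundary edges. Four vertices have at least $4m-6$, unless they form a $4$-cycle, when they have $4m-8$. So $m=3$ and $Z$ is a $4$-cycle. The three edges at a vertex lie on equally many $4$-cycles, so any two of them lie on a common one. This forces $Y$ to be $K_{3,3}$ or the cube, and $e\ge4$ leaves only the cube. There the admissible sets with at most four boundary edges are the faces, and no non-identity automorphism fixes a face pointwise.
\end{proof}

\subsection{Symmetries of order at least four}

\begin{proposition}\label{p:key}
Let $M$ be minimal and $\mu M\ne M$, where $\mu\in\Gamma$ has order $n\ge4$. Then $n=4$. Moreover $M/F$ has at least three branch points, they lie in a single orbit of $\mu$, and all ramification indices are at most $2$.
\end{proposition}

\begin{proof}
We may take $\Gamma=\langle\mu\rangle$. The extension $M^+/F$ has two subfields of degree $e$, so it is not cyclic and has at least three branch points. These therefore include a $\mu$-orbit $\{v_i\}_{i\in\Z_n}$ of size $n$. By Lemma~\ref{l:missing}, $M$ is branched over all but at most one $v_i$. So each $v_i$ is a branch point of $M$ or of $\mu M$, hence of $D$.

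If $m=2$ then $Y$ is a cycle and $H=1$. Then $D$ is rational, so $D/F$ has at most three branch points. Hence $m\ge3$.

Put $x_i=x_{v_i}$ and $a_i=\fix_0(x_i)$, numbering the orbit so that $\fix_1(x_i)=a_{i-1}$. Let $S=\sum a_i$. The ramification of $M$ over $v_i$ is at least $(e-a_i)/2$, so Riemann--Hurwitz gives
\[
S\ge(n-4)e+4\ge4.
\]
If $S=4$, then $n=4$ and equality holds throughout, which gives all the assertions. It remains to show that $S\le4$.

If every $a_i\ge1$, then Lemma~\ref{l:iso} and \eqref{e:budget} force $n=4$ and $a_i=1$ for all $i$.

Suppose some $a_i=0$, and put $\alpha=\max a_i$. Since $|\partial\Fix(x_i)|\ge m|a_i-a_{i-1}|$, inequality \eqref{e:budget} gives $2m\alpha\le8m-8$. So $\alpha\le3$. We also have
\[
|\partial\Fix(x_i)|\ge m(a_i+a_{i-1})-2a_ia_{i-1},\qquad \sum a_ia_{i-1}\le\alpha(S-\alpha).
\]
For the second inequality, cut the cyclic sequence at a zero, choose one maximal term, and in each product bound the factor nearer to that term by $\alpha$. Now \eqref{e:budget} gives
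\[
3(S-4)\le m(S-4)\le\alpha(S-\alpha)-4.
\]
This is impossible for $\alpha=3$, and gives $S\le4$ for $\alpha\le2$.
\end{proof}

\begin{theorem}\label{t:large}
Let $(L/F,\Gamma)$ be a symmetric covering and $M$ an intermediate field.
\begin{enumerate}
\item If $\Gamma$ is $S_4$, $A_5$, or cyclic of order at least $5$, then $M$ is $\Gamma$-invariant.
\item If $\Gamma$ is cyclic of order $4$ and $M\subsetneq E\subseteq M^+$, then $E/M$ has at least four branch points.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $M$ is not invariant, make the reduction, and take a minimal $M'\subseteq M$.

(1) Proposition~\ref{p:key} excludes the cyclic groups, and also $A_5$, which is generated by elements of order $5$. If $\Gamma=S_4$, some element of order $4$ moves $M'$. By Proposition~\ref{p:key} and Lemma~\ref{l:missing}, $(M')^+/F$ has at most five branch points. But they form a nonempty invariant set, and every orbit of $S_4$ on the sphere has at least six points.

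(2) Write $\Gamma=\langle\mu\rangle$. Let $Q/F$ be the quadratic extension branched over the orbit given by Proposition~\ref{p:key} for $M'$. It has genus one. By the reduction, some translate $M''$ of $M'$ is not contained in $M$.

The extension $M''Q/Q$ is unramified, so it is the quotient of a torus by a finite group of translations. The involution of $M''Q$ over the rational field $M''$ has the form $z\mapsto c-z$. Thus $M''Q/F$ is Galois, and each subgroup of the translation group gives a field between $F$ and $M''$. By minimality the Galois group is dihedral of order $2p$, with $p$ prime. Here $p$ is odd, since $M''/F$ has at least three branch points.

The field $MM''$ is rational, so it does not contain $Q$. Hence $[MM''Q:MQ]=[MM'':M]>1$, and $MM''Q/M$ is dihedral of order $2p$. If $MQ/M$ has $t$ branch points, the total ramification of $MM''/M$ is $t(p-1)/2$. This equals $2p-2$, so $t=4$. Thus $MQ$ has genus one, and $MQ/Q$ is unramified. The same holds for the translates of $M$, so $M^+Q/Q$ is unramified.

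For any field $E$ between $F$ and $M^+$, let $B(E)$ be the set of four branch points of $EQ/E$. These are the points over $B(F)$ that are unramified over $F$. The projection $B(M^+)\to B(F)$ commutes with $\mu$, so it is onto, hence bijective. Therefore $B(E)\to B(M)$ is bijective for $M\subsetneq E\subseteq M^+$. Each point of $B(M)$ thus has exactly one unramified preimage in $E$, and so is a branch point of $E/M$.
\end{proof}

\section{Symmetric coverings of odd squarefree degree}\label{s:odd}

\begin{theorem}\label{t:odd}
If $(L/F,\Gamma)$ is a symmetric covering and $[L:F]$ is odd and squarefree, then every intermediate field is $\Gamma$-invariant.
\end{theorem}

Throughout this section we suppose that the theorem fails. By the reduction we are in the setting of Section~\ref{ss:graph}, and $[N:H]=em$ is odd and squarefree.

We use the following consequence of the classification of primitive groups of squarefree degree by Li and Seress \cite{LiSeress}; see also \cite{LS} for groups of odd degree. We identify $A_5=\PSL_2(5)$, $A_6=\PSL_2(9)$ and $A_8=\PSL_4(2)$.

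\begin{theorem}[\cite{LiSeress}]\label{t:LS}
Let $N$ be a primitive group of odd squarefree degree $e$, with point stabilizer $H_0$. Then either $e$ is prime and $N\le\mathrm{AGL}_1(e)$, or $N$ is almost simple with socle $T$ and one of the following holds.
\begin{enumerate}
\item[(a)] $T=A_c$ with $c\ge7$, and $H_0$ is the stabilizer of a subset or partition of $\{1,\dots,c\}$.
\item[(b)] $T$ is $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$ or $J_1$.
\item[(c)] $T=\PSL_2(q)$ with $q$ odd.
\item[(d)] $T$ is of Lie type and $T\cap H_0$ is parabolic.
\item[(e)] $N=A_7$ and $e=15$.
\end{enumerate}
\end{theorem}

We also use Dickson's list of subgroups of $\PSL_2(q)$ \cite{Dickson}, data on small groups from \cite{Atlas}, and the fact that Sylow $2$-subgroups are self-normalizing in the Mathieu groups and in $A_c$ for $c\ge6$ \cite{Kon}.

\subsection{Restrictions on the monodromy group}

\begin{lemma}\label{l:faithful}
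The group $N$ is almost simple and acts faithfully and primitively on $X_0$. Some automorphism $\beta$ of $N$ maps $H_0$ to $H_1$. The map $\mu$ permutes the branch points of $D/F$ nontrivially and preserves the orders $r_v$, so the signature has a repeated entry.
\end{lemma}

\begin{proof}
Consider the kernel of the action on $X_1$. Its orbits on edges have a common size, which divides $m$. Its orbits on $X_0$ have a common size, which divides both that number and $e$. As $\gcd(e,m)=1$, the kernel is trivial, and the same holds for $X_0$. So $D$ is the Galois closure of each of $M$ and $\mu M$.

An extension of $\mu$ to an algebraic closure therefore preserves $D$. This gives $\beta$ and the invariance of the signature. The group $N$ is not cyclic, because $H_0\ne H_1$ have equal orders. So there are at least three branch points, and $\mu$ moves one of them.

Primitivity is the minimality of $M$. If $N\le\mathrm{AGL}_1(e)$, then $H_0$ and $H_1$ are distinct point stabilizers, so $H=1$. Then $D$ is rational, and $N$ is a M\"obius group of odd order, hence cyclic. So $N$ is almost simple by Theorem~\ref{t:LS}.
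\end{proof}

\begin{lemma}\label{l:kappa}
Suppose $N\ne A_5$. Then either $\kappa\ge1/6$, or the signature is $(3,3,4)$, $(5,5,2)$ or $(3,3,5)$, with $\kappa=1/12$, $1/10$ or $2/15$ respectively. Moreover some non-identity conjugacy class of $N$ has more than $1/25$ of its elements in $H$.
\end{lemma}

\begin{proof}
Since $N$ is neither solvable nor $A_5$, the genus of $D$ is at least two, so $\kappa>0$. The three signatures listed are the only ones with a repeated entry and $0<\kappa<1/6$. By \eqref{e:fix}, some $x\ne1$ fixes a proportion of the edges greater than $\kappa/(2+\kappa)\ge1/25$. This proportion is $|x^N\cap H|/|x^N|$.
\end{proof}

\begin{proposition}\label{p:flags}
For some even $q$ and some $1\le i<n/2$, the graph $Y$ is the incidence graph of $i$-dimensional and $(n-i)$-dimensional subspaces of $\mathbb F_q^n$. Either $\PSL_n(q)\le N\le\mathrm{P\Gamma L}_n(q)$, or $N=A_7$ and $(n,q)=(4,2)$.
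\end{proposition}

\begin{proof}
Put $T_j=T\cap H_j$. The index of $T_0\cap T_1$ in $T$ is odd and squarefree, so $T_0\cap T_1$ contains a Sylow $2$-subgroup $P$ of $T$. By maximality, $H_j$ is the normalizer of $T_j$ in $N$. Hence $T_0\ne T_1$.

By Sylow's theorem, in a group with self-normalizing Sylow $2$-subgroups, two conjugate subgroups containing a common Sylow $2$-subgroup are equal. Call this fact $(*)$. We go through the cases of Theorem~\ref{t:LS}.

\emph{Case (a).} Here $\beta$ is induced by $S_c$ and $T_0$ is normalized by a transposition. So $T_0$ and $T_1$ are conjugate in $T$, contrary to $(*)$.

\emph{Case (b).} The groups $M_{11}$, $M_{23}$ and $M_{24}$ have no outer automorphisms. For $M_{22}$ we have $e=77$ or $231$, with one class of subgroups of each index. So $(*)$ excludes the Mathieu groups. If $T=J_1$, then $N=T$ and $|H_0|\le168$, so $|H|\le56$. Every non-identity class has at least $1463>25\cdot56$ elements, contrary to Lemma~\ref{l:kappa}.

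\emph{Case (c).} Let $p$ be the characteristic. If $q\ne p$, Dickson's list shows that the only proper subgroups of odd squarefree index are the maximal subgroups $\PGL_2(p)$, with $q=p^2$. Then $T_0\cap T_1$ is maximal, contrary to $T_0\ne T_1$. So $q=p$. The group $\PGL_2(p)$ has only inner automorphisms and has self-normalizing Sylow $2$-subgroups. By $(*)$ we therefore have $N=T$.

If $|P|\ge8$, then $P$ is self-normalizing, so $H_0$ and $H_1$ are not conjugate. They are thus isomorphic to $S_4$, and $H=P$ is dihedral of order $8$. If $|P|=4$, the normalizer of $P$ is isomorphic to $A_4$. Then either $H_0,H_1$ are centralizers of distinct involutions of $P$ and $H=P$, or they are isomorphic to $A_5$ and $H$ is this normalizer. The value $p=5$ does not occur, and $p=7$ falls under case (d) as $\PSL_3(2)$.

If $p\ge17$, the class of involutions has at least $p(p-1)/2$ elements, at most five of them in $H$. Any other non-identity class meeting $H$ has at least $p(p-1)$ elements, at most eight of them in $H$. If $p=13$, then $H=P$ contains three of the $91$ involutions. Both cases contradict Lemma~\ref{l:kappa}.

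If $p=11$, then $H$ lies in a subgroup $A_4$, whose fixed field is rational of degree $55$ over $F$. Elements of order $2$ and $3$ fix three and four of the $55$ cosets respectively, and other non-identity elements fix none. So a branch point of order $2,3,5,6,11$ contributes $26,34,44,44,50$ respectively to the ramification. No sum of these numbers equals $2\cdot55-2=108$.

\emph{Case (d).} Let $p$ be the characteristic. Write $P_J$ for the standard parabolic subgroup given by a set $J$ of simple reflections. Up to conjugation, $T_0=P_J$ and $T_1=wP_{J'}w^{-1}$, where $w$ has minimal length $\ell(w)$ in its double coset in the Weyl group. By the Bruhat decomposition, $p^{\ell(w)}$ divides $[T_0:T_0\cap T_1]$. So $\ell(w)\le1$.

If $J=J'$, then $w$ is a simple reflection. It exchanges $T_0$ and $T_1$, which makes $[T:T_0\cap T_1]$ even. So $J\ne J'$, and $\beta$ induces a symmetry of the Coxeter diagram taking $J$ to $J'$.

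By maximality of $H_0$, the complement of $J$ is one orbit of the group of diagram symmetries induced by $N$. This subgroup of $\Z_2$ or $S_3$ is normalized by $\beta$. If it were nontrivial, $\beta$ would preserve each of its orbits. So it is trivial, and $J$ and $J'$ omit one node each. Every simple reflection then lies in $J\cup J'$, so $w=1$ and $T_0\cap T_1=P_{J\cap J'}$.

By the order formulas, the index of $P_{J\cap J'}$ is divisible by $(q+1)^2$ in types $B_2$, $G_2$, $F_4$ and $D_l$ ($l\ge4$), and by $(q^2+q+1)^2$ in type $E_6$. This leaves type $A_{n-1}$, and $Y$ is as stated. If $q$ were odd, the number of edges would be congruent modulo $2$ to $\binom n{2i}\binom{2i}i$, which is even.

\emph{Case (e).} By $(*)$, the groups $H_0$ and $H_1$ belong to the two different classes of subgroups of index $15$. Under $A_7<\PSL_4(2)$ these are the stabilizers of points and of planes. The orbits on point--plane pairs have sizes $105$ and $120$, so the edges are the incident pairs.
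\end{proof}

\subsection{Excluding projective spaces}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
We first pass from the graph in Proposition~\ref{p:flags} to the graph of points and hyperplanes. For $n\le4$ they are the same graph.

In general, the multiplicities in the permutation character of $\mathrm{GL}_n(q)$ on flags of a given type are Kostka numbers \cite{Steinberg}. These are monotone for the dominance order, and $(n-2,1,1)$ dominates every partition with three parts. So the permutation module on point--hyperplane flags embeds in the one on the edges of $Y$. The embedding commutes with field automorphisms, since these preserve the relative position of two flags.

The genus of the fixed field of $H'\le N$ is the dimension of the space of $N$-maps from $\C[N/H']$ to the holomorphic differentials of $D$. Hence the stabilizers of a point--hyperplane flag, of a point and of a hyperplane have rational fixed fields. So \eqref{e:fix} and \eqref{e:bdry} hold for the graph of points and hyperplanes. From now on we use this graph, with
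\[
e=\frac{q^n-1}{q-1},\qquad m=\frac{q^{n-1}-1}{q-1},\qquad \theta=q^{(n-2)/2}\le\sqrt m.
\]

A collineation $x\ne1$ fixes equally many points and hyperplanes, say $a$ of each. Its fixed points form a union of eigenspaces or lie in a subgeometry over a proper subfield. So $a\le a^*$, where $a^*=(e-1)/2$ in general and $a^*=7$ when $e=21$.

On vectors orthogonal to the constants, the incidence matrix multiplies lengths by $\theta$. Hence $\fix_E(x)\le ma^2/e+\theta a(1-a/e)$, that is,
\begin{equation}\label{e:mix}
|\partial\Fix(x)|\ge2(m-\theta)\,a\,(1-a/e).
\end{equation}
Together with \eqref{e:fix} and \eqref{e:bdry}, this gives
\begin{equation}\label{e:final}
(m-\theta)(1-a^*/e)(\kappa e+2)\le2m-2.
\end{equation}

Since $q$ is even, either $e\in\{7,15,21,31\}$, or $e\ge63$ and $m\ge9$. In the last case \eqref{e:final} gives $\kappa e+2\le4(1+1/\sqrt m)\le16/3$. For $e=31$ we have $m-\theta>12$, and it gives $31\kappa+2<217/48$. In both cases $\kappa<1/12$, contrary to Lemma~\ref{l:kappa}.

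For $e=21$, inequality \eqref{e:final} gives $\kappa\le2/21$, so the signature is $(3,3,4)$. For $e=15$ it gives $\kappa\le1/6$. This is strict, since equality would require $a=7$ and $|\partial\Fix(x)|=112/3$ for some $x$. So in both cases $\mu$ exchanges two branch points $v,v'$ of the same prime order $r\in\{3,5\}$, and $r\mid e$. Then
\[
\fix_0(x_v)=\fix_1(x_{v'})=\fix_0(x_{v'}),
\]
and this number is a multiple of $r$. It is not zero, or else $M$ would contain the cyclic extension of degree $r$ branched at $v$ and $v'$, contrary to minimality. By \eqref{e:mix}, the points $v$ and $v'$ contribute at least $8(m-\theta)(1-3/e)$ to \eqref{e:bdry}. This is $32>24$ for $e=15$, and $144/7>16$ for $e=21$, a contradiction.

Finally let $e=7$, so that $N=\PSL_3(2)$. A branch point of order $2,3,4,7$ contributes $2,4,4,6$ to the ramification on points and $8,14,14,18$ to the ramification on flags. The totals must be $12$ and $40$. The only solutions are the signatures $(2,3,7)$ and $(2,4,7)$, and neither has a repeated entry.
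\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decomp}]
Apply Theorem~\ref{t:large}(1) or Theorem~\ref{t:odd} to the symmetric covering $(\C(z)/\C(h),\langle\mu\rangle)$ and the field $\C(U)$.
\end{proof}

\section{Rational maps with shared iterates}\label{s:shared}

Our counterexamples use the mechanism of Ritt's example in degree $4$ (\cite{Ritt}; see also \cite{PakComm}). Suppose $B\circ U$ is an odd function. For $t\in\C^*$ put
\begin{equation}\label{e:ritt}
f=U\circ(tB),\qquad g=U\circ(-tB).
\end{equation}
Then $f^2=g^2$. Suppose also that some $c\in\CP_U$ has $-c\notin\CP_U$. Then $c\ne0,\infty$, so $c/t\notin\CV_B$ for all but finitely many $t$. For such $t$, the solutions of $tB(z)=c$ are critical for $f$ but not for $g$.

In the examples we write $w=(1+z)/(1-z)$, so that $z\mapsto-z$ becomes $w\mapsto1/w$.

\begin{example}\label{ex:even}
Let $d=2n\ge4$ and $\zeta=\exp(\pi i/2n)$. Let $U=\zeta w+(\zeta w)^{-1}$, and let $B$ be the Chebyshev polynomial with $B(x+x^{-1})=x^n+x^{-n}$. Then $B\circ U=i(w^n-w^{-n})$ is odd in $z$. The critical points $w=\pm\zeta^{-1}$ of $U$ are not preserved by $w\mapsto1/w$. So \eqref{e:ritt} gives pairs of degree $d$ with $\CP_f\ne\CP_g$.
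\end{example}

\begin{example}\label{ex:square}
Let $d=e^2l$ with $e\ge2$, and put
\[
A(x)=x^{e-1}(1-x),\qquad U=\frac{1+w^{e-1}}{1+w^e}.
\]
Both maps have degree $e$. (Rational solutions of $A(y)=cA(x)$ for such polynomials were studied by Avanzi and Zannier \cite{AZ}.) We have $U(-z)=wU(z)$, from which $A\circ U$ is odd, and $U'(0)=-1$. If $e\ge3$, then $z=-1$ is critical for $U$ and $z=1$ is not. If $e=2$, then $\CP_U=\{1\pm\sqrt2\}$. So in all cases $\CP_U\ne-\CP_U$.

Let $W(x)=x^l$ if $l$ is odd, and $W(x)=x^{l-1}+1/x$ if $l$ is even. Then $W$ is odd of degree $l$. Put $B=W\circ(\lambda A)$ with $\lambda\in\C^*$. The polynomial $A$ has exactly one critical value $v\ne0,\infty$. So for general $\lambda$, the point $y=W(\lambda v)$ lies in $\CV_B\setminus\{0,\infty\}$, and $-y\notin\CV_B$.

In \eqref{e:ritt} we have $U(-ty)\in\CV_g$, while $\CV_f=\CV_U\cup U(t\CV_B)$. As a function of $t$, the value $U(-ty)$ is non-constant. It differs from $U(ty')$ for each $y'\in\CV_B$, since $U'(0)\ne0$. For general $t$ we obtain pairs of degree $d$ with $\CV_f\ne\CV_g$ and $\CP_f\ne\CP_g$.
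\end{example}

\begin{example}\label{ex:four}
Take $U(z)=(1-z)/(1+z^2)$, $B(z)=z(1-z)$ and $t=4(1+\sqrt2)$ in \eqref{e:ritt}. Then $f$ has four critical points and $g$ has six. Also $\CV_f=\{0,(1\pm\sqrt2)/2\}$ and $\CV_g=\CV_f\cup\{1/2\}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:degree}]
Part (1) follows from Proposition~\ref{p:values} and Example~\ref{ex:square}. In part (2), Examples~\ref{ex:even} and~\ref{ex:square} show that the condition on $d$ is necessary.

For the converse, by Lemma~\ref{l:descend} it suffices to show that $G$ preserves $K$. For $d=2$ this is Lemma~\ref{l:indec}. Let $d$ be odd and squarefree, and consider the chain \eqref{e:chain}. The field $E_0$ is $G$-invariant. If $E_j$ is invariant, then so is $\sigma E_j$, and $G$ acts faithfully on $\sigma E_j\supseteq\sigma K$. Thus $(E_j/\sigma E_j,G)$ is a symmetric covering of degree $d$, and $E_{j+1}$ is invariant by Theorem~\ref{t:odd}. By induction $K$ is invariant.
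\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
Put $s=|\CV_f|$, and let $k$ be the least positive integer with $\sigma^{ak}=\tau^{bk}$. The elements $\gamma_i=\sigma^{-ai}\tau^{bi}$ of $G$ are distinct for $0\le i<k$, so $k\le|G|$. If $s=2$ then $f$ is bicritical, and $|G|\le4$ by the proof of Theorem~\ref{t:bicritical}. So we may assume that $s\ge3$ and $k>6$.

Suppose $G$ is $A_4$, $S_4$ or $A_5$. Conjugation by $\sigma^a$ agrees on $G$ with conjugation by an element $\alpha$ of $S_4$, $S_4$ or $S_5$ respectively. Then $\gamma_i=\alpha^{-i}(\alpha\gamma_1)^i$, so $k$ is at most the least common multiple of the orders of $\alpha$ and $\alpha\gamma_1$. When $G$ is alternating, these two permutations have the same parity. Hence $k\le6$, $12$ or $15$ respectively, and $A_4$ is excluded.

For $S_4$ and $A_5$, apply Theorem~\ref{t:large}(1) to $L_G/\sigma^jL_G$ with $j$ large. It shows that $G$ preserves $K$, so $\CV_f$ is a union of orbits of $\overline G$. Then $s\ge6$ for $S_4$ and $s\ge12$ for $A_5$, and in both cases $k\le2s$.

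Otherwise $G$ is cyclic or dihedral of order greater than $6$. It has a characteristic cyclic subgroup $\Gamma$ of order $n\ge4$ and index at most $2$. It suffices to show that $s\ge n$. If $\Gamma$ preserves $K$, it also preserves $\sigma^{-1}K$, and so permutes $\CV_f$. Since $s\ge3$, this set contains an orbit of size $n$.

If $\Gamma$ does not preserve $K$, apply Theorem~\ref{t:large} to $L_\Gamma/\sigma^jL_\Gamma$ and $M=K$. Part (1) gives $n=4$. By Proposition~\ref{p:hull}(3), the field $E=L_\Gamma\cap\sigma^{-1}K$ strictly contains $K$. By part (2), $E/K$ has at least four branch points, and these are critical values of $f$.

Sharpness is shown by the following example.
\end{proof}

\begin{example}
For $s\ge2$ let
\[
h(z)=z\,\frac{(s-1)z^s+s+1}{(s+1)z^s+s-1},\qquad\text{so that}\qquad
h'(z)=\frac{(s^2-1)(z^s-1)^2}{((s+1)z^s+s-1)^2}.
\]
The critical points of $h$ are the $s$th roots of unity, and $h$ fixes them. Put $\eta=\exp(\pi i/s)$, $f=\eta h$ and $g=1/f$. Then $|\CV_f|=s$ and $f$ is not a power map. Since $h$ commutes with $1/z$ and with $\eta^2z$, we have $g^{2j}=\eta^{-2j}f^{2j}$. Odd iterates of $g$ send $0$ to $\infty$, while $f$ fixes $0$. So $f^k=g^k$ exactly when $2s$ divides $k$.
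\end{example}

\end{document}
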